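\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\g{\gamma}
\def\a{\alpha}
\def\k{\kappa}
\def\na{\nabla}
\def\p{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The final state problem for short range nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much spatial decay a scattering state needs in order to be attained by a solution of the defocusing nonlinear Schr\"odinger equation in the pseudo-conformal space $\Sigma$. We treat $d\geq3$ and the powers $2/d<p<4/(d+2)$, which the classical construction of wave operators in $\Sigma$ leaves out. The threshold is the weight $|x|^{s_*}$ with $s_*=4/(p(d+2))$, which is weaker than the scaling-critical weight. For $s>s_*$, every $u_+\in H^1$ with $|x|^su_+\in L^2$ is the scattering state of a solution that converges to it in $\Sigma$. For $1\leq s<s_*$, a generic such $u_+$ is not the scattering state of any solution in $\Sigma$. In particular, wave operators in $\Sigma$ do not exist for these powers, even for small states.
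\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with solutions of the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
 i\p_tu+\Delta u=|u|^pu,\qquad (t,x)\in\R\times\R^d,
\end{equation}
whose behavior at infinite time is prescribed. We always take $d\geq 3$ and $2/d<p<4/d$. For $p\leq2/d$, nontrivial solutions are not asymptotically free \cite{Ba84}. For $s\geq1$ we set
\[
 \Sigma^s:=\{f\in H^1:\ |x|^sf\in L^2\},\qquad \Sigma:=\Sigma^1,
\]
with $\|f\|_\Sigma^2=\|f\|_2^2+\|\na f\|_2^2+\|xf\|_2^2$. The pseudo-conformal space $\Sigma$ is the natural phase space for these powers, since every solution in $\Sigma$ is asymptotically free in both time directions \cite{TY84,BGTV}. The final state problem asks which free waves occur in this way.

The problem has a long history, going back to \cite{GV79}. Cazenave and Weissler \cite{CW92} constructed the wave operators on $\Sigma$ for $p>4/(d+2)$. This is still the range recorded in the recent account \cite{CM}. Ginibre, Ozawa and Velo \cite{GOV94} reached smaller powers by using weights $|x|^s$ with
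\begin{equation}\label{gov}
 s_c:=\frac2p-\frac d2<s<\min\{2,1+p\},
\end{equation}
and Nakanishi and Ozawa \cite{NO02} included the scaling-critical weight $s=s_c$. The upper bound in \eqref{gov} reflects the limited smoothness of the nonlinearity. If $d\geq4$ and $p$ is close to $2/d$, no $s$ satisfies \eqref{gov}.

Other results cover all $p>2/d$, but in a different sense. Nakanishi \cite{N01} proved by compactness that every state in $L^2$ or $H^1$ is attained by a solution in the same space. He obtains no weighted bound, so the behavior of that solution in the opposite time direction remains unknown. Cazenave and Naumkin \cite{CN17} proved scattering for a class of smooth data that do not vanish. We also refer to \cite{Mu19,NY19} for randomized final states, and to \cite{Lee} for the lack of smoothness of wave operators in the $L^2$ topology. The final data problem in weighted spaces is also the subject of the recent preprint \cite{GSWY}, whose statements we have not compared in detail with ours.

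Two questions arise for $2/d<p<4/(d+2)$. Is every $u_+\in\Sigma$ the scattering state of a solution in $\Sigma$? If not, which weight should be imposed on $u_+$? The difficulty is that $\Sigma$ is supercritical for the scaling in this range, and that the nonlinearity is too rough to propagate the critical weight in high dimensions. We answer both questions. The relevant exponent turns out to be
\begin{equation}\label{sstar}
 s_*:=\frac{4}{p(d+2)}.
\end{equation}
For $2/d<p<4/(d+2)$ it satisfies
\[
 1<s_*<\min\Big\{s_c,\frac{2d}{d+2}\Big\}.
\]

Let us first fix the terminology and recall the known theory of the initial value problem.

\begin{definition}
A $\Sigma$-solution is a solution $u\in C(\R;\Sigma)$ of \eqref{nls}. A function $u_+\in L^2$ is its scattering state if $e^{-it\Delta}u(t)\to u_+$ in $L^2$ as $t\to\infty$.
\end{definition}

\begin{theorem}[\cite{GV79,T87,TY84,BGTV}; see also \cite{C03}]\label{Thm-known}
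For each $u_0\in\Sigma$ there is a unique $\Sigma$-solution with $u(0)=u_0$. It conserves mass and energy and obeys the pseudo-conformal law. On bounded time intervals it depends continuously on $u_0$ for the $L^2$ topology. Moreover, $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.
\end{theorem}

Our first result gives existence above the threshold, with no restriction on the size of the state.

\begin{theorem}\label{Thm-exist}
Let $d\geq3$, $2/d<p\leq4/(d+2)$ and $s>s_*$. For every $u_+\in\Sigma^s$ there is a $\Sigma$-solution $u$ such that
\[
 \lim_{t\to\infty}\|e^{-it\Delta}u(t)-u_+\|_\Sigma=0 .
\]
\end{theorem}

The second result shows that the threshold cannot be lowered, even if one asks only for convergence in $L^2$.

\begin{theorem}\label{Thm-non}
Let $d\geq3$, $2/d<p<4/(d+2)$ and $1\leq s<s_*$. The scattering states of $\Sigma$-solutions that belong to $\Sigma^s$ form a meagre subset of $\Sigma^s$.
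\end{theorem}

Taking $s=1$, we see that the wave operator with values in $\Sigma$ cannot be defined on any nonempty open subset of $\Sigma$. Thus the exponent $4/(d+2)$ of \cite{CW92} is optimal for the defocusing equation.

On the other hand $s_*<2$. Combining Theorem \ref{Thm-exist} (and \cite{CW92} if $p>4/(d+2)$) with time reversal and Theorem \ref{Thm-known}, we obtain solutions that connect two free waves in the whole short range.

\begin{corollary}
Let $d\geq3$, $2/d<p<4/d$ and $u_-\in\Sigma^2$. There are a $\Sigma$-solution $u$ and $u_+\in H^1$ such that $e^{-it\Delta}u(t)$ tends to $u_-$ in $\Sigma$ as $t\to-\infty$, and to $u_+$ in $H^1$ as $t\to\infty$.
\end{corollary}

\begin{remark}
Theorem \ref{Thm-exist} removes both restrictions in \eqref{gov}. For $p<4/(d+2)$ it reaches weights below the scaling-critical one, and it applies when $s_*>1+p$. We do not claim that the solution is unique. We also leave open the borderline case $s=s_*>1$.
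\end{remark}

We now describe the proofs. We use the pseudo-conformal transformation, as in the work of Herr, R\"ockner and Zhang \cite{HRZ} on the initial value problem for stochastic equations above the Strauss exponent. They remove a potential by a rescaling normalized at infinite time, which leaves only asymptotically small terms. They then compare solutions in the pseudo-conformal frame, with bounds that are uniform in a late starting time. Here the analogous potential is the one that the final state itself generates.

Following \cite{TY84}, put
\begin{equation}\label{pct}
 v(t,y):=t^{-d/2}\,\overline{u}\Big(\frac1t,\frac yt\Big)e^{i|y|^2/(4t)},\qquad 0<t\leq1 .
\end{equation}
Then \eqref{nls} becomes
\begin{equation}\label{eqv}
 i\p_tv+\Delta v=t^{-\g}|v|^pv,\qquad \g:=2-\frac{dp}2\in(0,1).
\end{equation}
Let $\mathcal J\vf:=(2i)^{d/2}\mathcal F^{-1}[\overline\vf(2\,\cdot)]$, where $\mathcal F$ is the unitary Fourier transform. The map $\mathcal J$ is an antilinear isomorphism from
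\[
 X^s:=\{\vf\in H^s:\ y\vf\in L^2\}
\]
onto $\Sigma^s$. The usual factorization of $e^{it\Delta}$ gives
\[
 e^{-i\Delta/t}u(1/t)=e^{-it|x|^2/4}\mathcal Jv(t).
\]
Multiplication by $e^{it|x|^2/4}$ is a strongly continuous group on $L^2$ and on $\Sigma$. Hence, in either space,
\begin{equation}\label{equiv}
 e^{-it\Delta}u(t)\to\mathcal J\vf\ \text{ as }t\to\infty
 \quad\Longleftrightarrow\quad v(t)\to\vf\ \text{ as }t\to0 .
\end{equation}
The potential $t^{-\g}|\vf|^p$ is removed by the rescaling that is normalized at the singular time. This leads to the profile
\begin{equation}\label{profile}
 V_\vf(t):=e^{-i\Theta(t)|\vf|^p}\vf,\qquad \Theta(t):=\frac{t^{1-\g}}{1-\g},
\end{equation}
which is familiar from long range scattering \cite{O91}.

For Theorem \ref{Thm-exist}, the function $|\vf|^p$ is too rough to be used in the rescaling. On each dyadic time interval we replace it by a regularization $h$, whose smoothing length depends on the local amplitude. We then subtract from the energy the term $t^{-\g}\int h|v|^2$, which generates the rescaling. The result is a relative energy of the kind used in \cite{Br00,LZ06}, and its variation is summable over dyadic times when $s>s_*$. The solution is obtained by compactness, as in \cite{N01}.

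The origin of $s_*$ is seen on a bump in $\vf$ of width $\ell$ and $L^2$ norm $m=\ell^s$. The bump stays in place until the time $T$ given by $T^{2-\g}(m\ell^{-d/2})^p=\ell^2$. Its own pressure then drives it apart, with kinetic energy of order
\[
 (m\ell/T)^2=\ell^{2(s-s_*)(d+2)/d}.
\]
Concentrated bumps are the usual source of loss of regularity in supercritical problems \cite{CCT,Le05,AC09}, and Baire's theorem is used in that setting in \cite{CG}. In Theorem \ref{Thm-non} we must also show that this energy survives until $t=1$, for every solution with the given final state. We use a virial argument \cite{Gl77} with a weight that sees only the bump and is convex in space and time jointly. Weights with the latter property appear in \cite{N99}.

Sections \ref{Sec-exist} and \ref{Sec-non} contain the proofs of Theorems \ref{Thm-exist} and \ref{Thm-non}. The regularization, comparison and virial estimates used there are proved in Section \ref{Sec-est}. Two auxiliary lemmas are proved in the Appendix.

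\section{Existence in the pseudo-conformal space}\label{Sec-exist}

From now on $2/d<p\leq4/(d+2)$, so that $p<1$. We write
\[
 \k:=1+\frac p2,\qquad P(f):=\frac2{p+2}\|f\|_{p+2}^{p+2}.
\]
A solution of \eqref{eqv} always means a solution in $C((0,1];\Sigma)$. These are exactly the transforms \eqref{pct} of $\Sigma$-solutions. In particular, for $t_0\in(0,1]$ and $f\in\Sigma$ there is exactly one solution with $v(t_0)=f$. We need the following standard facts, which are proved in the Appendix.

\begin{lemma}\label{Lem-basic}
Let $v$ be a solution of \eqref{eqv} with $\|v(1)\|_\Sigma\leq N$.

$(i)$ The norm $\|v(t)\|_2$ is constant, and
\begin{equation}\label{energy}
 \frac d{dt}\big(\|\na v\|_2^2+t^{-\g}P(v)\big)=-\g t^{-\g-1}P(v).
\end{equation}

$(ii)$ The limit $v(0):=\lim_{t\to0}v(t)$ exists in $L^2$. For $0\leq t'<t\leq1$,
\[
 \|\na v(t)\|_2\leq C_Nt^{-\g/2},\qquad \|v(t)-v(t')\|_{H^{-1}}\leq C_Nt^{1-\g}.
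\]

$(iii)$ If $\zeta\geq0$ is Lipschitz and $0\leq t'<t\leq1$, then
\[
 \big|\,\|\zeta v(t)\|_2-\|\zeta v(t')\|_2\big|\leq2\int_{t'}^t\|\na\zeta\cdot\na v\|_2\,d\tau .
\]

$(iv)$ Every sequence of solutions $v_n$ with $\|v_n(1)\|_\Sigma\leq N$ has a subsequence converging to a solution $v$ with $\|v(1)\|_\Sigma\leq N$, in the sense that $v_n(t)\to v(t)$ in $L^2$ for each $t\in(0,1]$ and $v_n(0)\to v(0)$ in $H^{-1}$.
\end{lemma}

Fix $\vf\in X^s$ with $s>s_*$. In this section, constants depend only on $d,p,s$ and $\vf$. The reference amplitudes are supplied by the next proposition, proved in Section \ref{Sec-est}.

\begin{proposition}\label{Prop-reg}
There are $\theta\in(\frac\g{2-\g},1)$ and nonnegative functions $a_L\in L^{p+2}$, $L\geq1$, such that $a_L^{p/2}$ is bounded and Lipschitz, and
\begin{align}
 \|\na (a_L^{p/2})\|_\infty&\leq CL,\label{reg1}\\
 \|a_L^\k-|\vf|^\k\|_2&\leq CL^{-\theta},\label{reg2}\\
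 \|a_L^\k\,\na (a_L^{p/2})\|_2&\leq CL^{1-\theta}.\label{reg3}
\end{align}
\end{proposition}

For $\xi,a\geq0$ define the relative potential energy density
\[
 q(\xi,a):=\frac2{p+2}\xi^{p+2}-a^p\xi^2+\frac p{p+2}a^{p+2}.
\]

\begin{lemma}\label{Lem-q}
We have $C^{-1}(\xi^\k-a^\k)^2\leq q(\xi,a)\leq C(\xi^\k-a^\k)^2$. Moreover, with $k:=1+2/p$, for all $\xi,a,b\geq0$ and $0<\ve\leq1$,
\begin{equation}\label{switch}
 q(\xi,b)\leq(1+\ve)q(\xi,a)+C\ve^{-k}(a^\k-b^\k)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear if $a=0$, and otherwise homogeneity reduces it to $a=1$. Then both $q$ and $(\xi^\k-1)^2$ are positive for $\xi\neq1$, have a nondegenerate double zero at $\xi=1$, and grow like $\xi^{p+2}$.

For \eqref{switch} we use the identity
\[
 q(\xi,b)=q(\xi,a)+q(a,b)+(a^p-b^p)(\xi^2-a^2).
\]
Let $M=\max\{a,b\}$, which we may assume to be positive, and let $R\geq2$. If $\xi>RM$, the last term is at most $R^{-p}\xi^{p+2}\leq CR^{-p}q(\xi,a)$. If $\xi\leq RM$, then $p<\k<2$ gives
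\[
 |a^p-b^p|\leq M^{p-\k}|a^\k-b^\k|,\qquad |\xi^2-a^2|\leq2(RM)^{2-\k}|\xi^\k-a^\k| .
\]
Since $p+2=2\k$, the last term is then at most $\ve q(\xi,a)+CR^2\ve^{-1}(a^\k-b^\k)^2$. It remains to take $R=C'\ve^{-1/p}$ with $C'$ large.
\end{proof}

For a solution $v$ of \eqref{eqv}, set
\[
 Q_L(t):=\int q(|v(t)|,a_L)\,dy,\qquad \E_L(t):=\|\na v(t)\|_2^2+t^{-\g}Q_L(t).
\]

\begin{lemma}\label{Lem-rel}
For $0<t\leq1$ and $L\geq1$,
\[
 \E_L'(t)\leq C\big(t^{-\g}L^{1-\theta}+t^{-\g/2}L\big)(1+\E_L(t)).
\]
\end{lemma}

\begin{proof}
The function $h:=a_L^p$ is bounded and Lipschitz, so
\[
 \frac d{dt}\int h|v|^2dy=2\Im\int\na h\cdot\overline v\,\na v\,dy .
\]
Together with \eqref{energy}, this yields
\begin{equation}\label{rel1}
 \E_L'=-\g t^{-\g-1}Q_L-2t^{-\g}\Im\int\na h\cdot\overline v\,\na v\,dy
 \leq2t^{-\g}\|v\na h\|_2\|\na v\|_2 .
\end{equation}
We have $\na h=2a_L^{p/2}\na(a_L^{p/2})$. On the set $\{|v|\leq2a_L\}$ it follows that $|v\na h|\leq4a_L^\k|\na(a_L^{p/2})|$. On its complement, \eqref{reg1} and Lemma \ref{Lem-q} give
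\[
 |v\na h|\leq CL|v|^\k\leq CL\,q(|v|,a_L)^{1/2}.
\]
By \eqref{reg3}, we conclude that $\|v\na h\|_2\leq CL^{1-\theta}+CLQ_L^{1/2}$. Inserting this in \eqref{rel1} proves the lemma.
\end{proof}

We can now bound the solutions that start from $\vf$ at a small positive time, uniformly in that time. Put $t_j:=2^{-j}$ for $j\geq0$.

\begin{proposition}\label{Prop-unif}
There is $\delta>0$ such that, for every $n\geq0$, the solution $v_n$ of \eqref{eqv} with $v_n(t_{n+1})=\vf$ satisfies
\begin{equation}\label{unif}
 \|\na v_n(t)\|_2^2\leq\|\na\vf\|_2^2+Ct^\delta,\qquad t_{n+1}\leq t\leq1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\theta>\g/(2-\g)$, we can choose $\lambda$ with $\g/(2\theta)<\lambda<1-\g/2$. Let
\[
 L_j:=t_j^{-\lambda},\qquad \delta_1:=1-\frac\g2-\lambda,\qquad \delta_2:=\lambda\theta-\frac\g2,\qquad \delta:=\min\Big\{\delta_1,\frac{\delta_2}k\Big\}>0 .
\]
Then
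\[
 t_j^{1-\g/2}L_j=t_j^{\delta_1},\qquad t_j^{-\g/2}L_j^{-\theta}=t_j^{\delta_2},\qquad t_j^{1-\g}L_j^{1-\theta}=t_j^{\delta_1+\delta_2}.
\]
We use $\E_{L_j}$, evaluated on $v_n$, on the interval $[t_{j+1},t_j]$. At the starting time, Lemma \ref{Lem-q} and \eqref{reg2} give
\[
 \E_{L_n}(t_{n+1})\leq\|\na\vf\|_2^2+Ct_n^{2\delta_2}.
\]
Within each interval, Lemma \ref{Lem-rel} gives
\[
 1+\E_{L_j}(t)\leq e^{Ct_j^\delta}\big(1+\E_{L_j}(t_{j+1})\big),\qquad t_{j+1}\leq t\leq t_j .
\]
To pass to the next interval, note that $\|a_{L_j}^\k-a_{L_{j-1}}^\k\|_2\leq CL_j^{-\theta}$ for $j\geq1$. Thus \eqref{switch} with $\ve=t_j^{\delta_2/k}$ shows that
\[
 1+\E_{L_{j-1}}(t_j)\leq1+(1+\ve)\E_{L_j}(t_j)+C\ve^{-k}t_j^{2\delta_2}
 \leq e^{Ct_j^\delta}\big(1+\E_{L_j}(t_j)\big).
\]
Iterating these bounds, we find for $j\leq n$ and $t\in[t_{j+1},t_j]$ that
\[
 1+\|\na v_n(t)\|_2^2\leq(1+\|\na\vf\|_2^2)\exp\Big(C\sum_{i\geq j}t_i^\delta\Big).
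\]
The sum is at most $Ct^\delta$, and \eqref{unif} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-exist}]
Let $\vf=\mathcal J^{-1}u_+$. Mass conservation, \eqref{unif} and Lemma \ref{Lem-basic} $(iii)$ with $\zeta=|y|$ imply
\begin{equation}\label{unif2}
 \|v_n(t)\|_2=\|\vf\|_2,\qquad \|yv_n(t)\|_2\leq\|y\vf\|_2+Ct,\qquad t_{n+1}\leq t\leq1 .
\end{equation}
Hence $v_n(1)$ is bounded in $\Sigma$. By Lemma \ref{Lem-basic} $(ii)$, we then have $\|v_n(t)-\vf\|_{H^{-1}}\leq Ct^{1-\g}$ on the same interval.

Let $v$ be the limit of a subsequence given by Lemma \ref{Lem-basic} $(iv)$. By weak lower semicontinuity, $v$ satisfies the last bound, \eqref{unif} and \eqref{unif2} for all $t\in(0,1]$. As $t\to0$, we therefore have $v(t)\to\vf$ in $H^{-1}$ and $\limsup\|v(t)\|_\Sigma\leq\|\vf\|_\Sigma$. Since $\Sigma$ is a Hilbert space, $v(t)\to\vf$ in $\Sigma$. The theorem follows from \eqref{equiv}.
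\end{proof}

\section{Proof of Theorem \ref{Thm-non}}\label{Sec-non}

In this section $p<4/(d+2)$ and $1\leq s<s_*$. For $N\geq1$, let
\[
 \mathcal R_N:=\{v(0):\ v\text{ is a solution of \eqref{eqv} with }\|v(1)\|_\Sigma\leq N\}.
\]
By Lemma \ref{Lem-basic} $(iv)$, $\mathcal R_N\cap X^s$ is closed in $X^s$. By \eqref{equiv}, the set of scattering states of $\Sigma$-solutions is $\mathcal J(\bigcup_{N\in\mathbb N}\mathcal R_N)$. So it suffices to show that $\mathcal R_N\cap X^s$ has empty interior.

We call $\vf\in C_c^\infty$ \emph{regular} if the profile $V_\vf(t)$ in \eqref{profile} is bounded in $H^2$ for $0\leq t\leq1$. The next lemma is proved in the Appendix.

\begin{lemma}\label{Lem-dense}
Regular functions are dense in $X^s$.
\end{lemma}

Theorem \ref{Thm-non} is thus a consequence of the following proposition.

\begin{proposition}\label{Prop-bump}
Let $\vf$ be regular and $N\geq1$. There are functions $\psi_\ell$, tending to $0$ in $X^s$ as $\ell\to0$, such that $\vf+\psi_\ell\notin\mathcal R_N$ for all small $\ell$.
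\end{proposition}

\begin{proof}
Translations preserve \eqref{eqv} and are bounded on $\Sigma$ and $X^s$. After enlarging $N$, we may therefore assume that $\operatorname{supp}\vf\subset(-\infty,0)^d$.

Fix $s'\in(s,s_*)$, so that $1<s'<2$. Fix also a nonnegative $\chi\in C_c^\infty((4,5)^d)$ with $\|\chi\|_2=1$ and $\chi^p\in C^2$; a normalized high power of a bump function will do. Set
\[
 m:=\ell^{s'},\qquad \psi=\psi_\ell:=m\ell^{-d/2}\chi(y/\ell).
\]
Then $\psi_\ell\to0$ in $X^s$. Define $T$ by
\begin{equation}\label{T}
 T^{2-\g}(m\ell^{-d/2})^p=\ell^2 .
\end{equation}
Since $2-\g=dp/2$, we have
\begin{equation}\label{Lambda}
 \Lambda:=\frac{m\ell}T=\ell^{(s'-s_*)(d+2)/d}\to\infty,\qquad T=o(\ell^2),\qquad T=o(m).
\end{equation}

Suppose that $\ell$ is small and that $v$ is a solution with $v(0)=\vf+\psi$ and $\|v(1)\|_\Sigma\leq N$. Below, the constants $c,C>0$ and the $o(\cdot)$ terms, which refer to $\ell\to0$, are uniform in $v$, and $c,C$ do not depend on $\ell$.

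\medskip
\emph{Step 1: the virial inequalities.}
Let $\mu(t)$ be the $L^2$ norm of $v(t)$ on the complement of $(-\infty,0)^d$. The profile $V_\vf$ vanishes there. Comparing $v$ with $V_\vf$ by Lemma \ref{Lem-comp} below, we get
\begin{equation}\label{mu}
 \mu(t)\leq\|v(t)-V_\vf(t)\|_2\leq C(m+t),\qquad 0\leq t\leq1 .
\end{equation}

Choose a smooth convex function $B$ with $B(z)=0$ for $z\leq0$ and $B(z)=z-1$ for $z\geq2$. Then $0\leq B(z)\leq|z|$ and $|B(z)-zB'(z)|\leq1$. For $1\leq j\leq d$, put
\[
 \sigma(t):=\ell+\frac t\ell,\qquad b_j(t,y):=\sigma(t)B\Big(\frac{y_j}{\sigma(t)}\Big).
\]
Each $b_j$ is convex in $(t,y_j)$ and satisfies $|\p_tb_j|\leq1/\ell$. The function $\p_j^4(b_j^2)$ is bounded by $C\sigma^{-2}$ and vanishes for $y_j<0$. Define
\[
 I(t):=\sum_{j=1}^d\|b_jv\|_2^2+m^2\sigma^2,\qquad Y:=\sqrt I,\qquad Z_j:=(\p_tb_j)v-2i(\p_jb_j)\p_jv .
\]
By Lemma \ref{Lem-basic} $(ii)$ and $(iii)$, $I$ is continuous on $[0,1]$, and $I(0)\leq Cm^2\ell^2$. By Lemma \ref{Lem-virial} below, $I$ is $C^2$ on $(0,1]$, and
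\begin{align}
 I'&=2\sum_j\Re\int b_j\overline v\,Z_j\,dy+2m^2\sigma\ell^{-1},\label{I1}\\
 I''&\geq2\sum_j\|Z_j\|_2^2+2m^2\ell^{-2}+ct^{-\g}\sum_j\int(\p_jb_j)^2|v|^{p+2}dy-C\sigma^{-2}\mu^2 .\label{I2}
\end{align}
The Cauchy--Schwarz inequality in \eqref{I1} gives $(Y')^2\leq\sum_j\|Z_j\|_2^2+m^2\ell^{-2}$. Since $2YY''=I''-2(Y')^2$ and $Y\geq m\sigma$, it follows that
\begin{equation}\label{Y2}
 Y''\geq-\frac{C\mu^2}{m\sigma^3}.
\end{equation}

\medskip
\emph{Step 2: the initial slope.}
The supports of $\vf$ and $\psi$ are disjoint, so $V_{\vf+\psi}=V_\vf+V_\psi$. For fixed $\ell$ we have $V_\psi(t)\to\psi$ in $H^2$ as $t\to0$. Applying Lemma \ref{Lem-comp} to $w:=v-V_{\vf+\psi}$, we obtain
\[
 \limsup_{t\to0}t^{-1}\|w(t)\|_2\leq C(1+m\ell^{-2}).
\]
On $\operatorname{supp}\psi$ we have $|V_{\vf+\psi}|=\psi$ and $b_j\leq5\ell$. Hence
\[
 \|b_j(t)v(t)\|_2\geq\|b_j(0)\psi\|_2-\frac{mt}\ell-5\ell\|w(t)\|_2 ,
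\]
while $\|b_j(0)v(0)\|_2=\|b_j(0)\psi\|_2\leq5m\ell$. Therefore
\[
 \liminf_{t\to0}\frac{I(t)-I(0)}t\geq-C(m^2+m\ell^2).
\]
By \eqref{I2}, $I''$ is bounded below on $(0,1]$. Thus $I'(0+)$ exists in $[-\infty,\infty)$ and equals the limit of these difference quotients. In view of \eqref{Lambda}, it is finite and
\begin{equation}\label{slope}
 TI'(0+)\geq-o(m^2\ell^2).
\end{equation}

\medskip
\emph{Step 3: the bump expands by time $T$.}
For $t\leq T$ we have $\sigma\leq3\ell/2$ and $\mu\leq Cm$, by \eqref{Lambda} and \eqref{mu}. On the cube $D:=(3\ell,6\ell)^d$ we then have $b_j=y_j-\sigma$, and so
\[
 |Z_j|^2=|\ell^{-1}v+2i\p_jv|^2\geq2|\p_jv|^2-\ell^{-2}|v|^2 .
\]
Consequently \eqref{I2} implies
\[
 I''\geq c\int_D\big(|\na v|^2+t^{-\g}|v|^{p+2}\big)dy-Cm^2\ell^{-2},\qquad 0<t\leq T .
\]
Note that $T^2m^2\ell^{-2}=o(m^2\ell^2)$. Taylor's formula and \eqref{slope} now give
\begin{equation}\label{taylor}
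 I(T)-I(0)\geq cT\mathcal D-o(m^2\ell^2),\qquad
 \mathcal D:=\int_0^{T/2}\!\!\int_D\big(|\na v|^2+t^{-\g}|v|^{p+2}\big)dy\,dt .
\end{equation}

We claim that $T\mathcal D\geq cm^2\ell^2$. Take $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $\operatorname{supp}\psi$ and $|\na\zeta|\leq C/\ell$. By Lemma \ref{Lem-basic} $(iii)$,
\[
 \|\zeta v(t)\|_2\geq m-C\ell^{-1}(T\mathcal D)^{1/2},\qquad 0\leq t\leq T/2 .
\]
If the subtracted term is at least $m/2$, the claim holds. Otherwise $\|v(t)\|_{L^2(D)}\geq m/2$ on $[0,T/2]$. H\"older's inequality and \eqref{T} then yield
\[
 T\mathcal D\geq cT^{2-\g}m^{p+2}\ell^{-dp/2}=cm^2\ell^2 .
\]
This proves the claim.

From \eqref{taylor} and $I(0)\leq Cm^2\ell^2$ we deduce that $Y(T)-Y(0)\geq cm\ell$ for small $\ell$. Hence there is $\tau\in(0,T)$ with
\begin{equation}\label{kick}
 Y'(\tau)\geq c\Lambda .
\end{equation}

\medskip
\emph{Step 4: the expansion persists.}
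By \eqref{mu}, and because $1<s'<2$,
\[
 \int_0^1\frac{\mu^2}{m\sigma^3}\,dt\leq\frac{C\ell^3}m\int_0^1\frac{m^2+t^2}{(\ell^2+t)^3}\,dt
 \leq C\Big(\frac m\ell+\frac{\ell^3}m\log\frac1\ell\Big)=o(1).
\]
So \eqref{Y2} and \eqref{kick} show that $Y'\geq c\Lambda-o(1)$ on $[\tau,1]$. It follows that $Y(1)\geq c\Lambda$ for small $\ell$, with a smaller constant $c$. On the other hand, $b_j\leq|y_j|$ gives
\[
 Y(1)\leq\|yv(1)\|_2+m(\ell+\ell^{-1})\leq N+o(1).
\]
Since $\Lambda\to\infty$, this is a contradiction for small $\ell$.
\end{proof}

\section{Regularization, comparison and virial estimates}\label{Sec-est}

We begin with the construction of the reference amplitudes. The part of $|\vf|$ at height $\a$ will be smoothed on the length scale $\a^{p/2}/L$.

\begin{proof}[\bf Proof of Proposition \ref{Prop-reg}]
\emph{Step 1: exponents.}
For $\theta\in(0,1)$, define $r$, $r_1$ and $\Gamma$ by
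\[
 \frac{2+p(1+\theta)}r+\frac{2\theta}d=1,\qquad \frac1{r_1}=\frac1r+\frac1d,\qquad \Gamma=\frac12-\frac\theta{r_1}.
\]
Then $r>p+2$, $r$ increases with $\theta$, and
\begin{equation}\label{numer}
 r\Gamma=1-\theta+\frac p2(1+\theta)>0 .
\end{equation}
At $\theta=\g/(2-\g)=4/(dp)-1$ we find $1/r=1/2-s_*/d$. Recall that $1\leq s_*<\min\{s,d/2\}$. We fix $\theta$ slightly larger than $\g/(2-\g)$, so that $1/r=1/2-s_0/d$ with $1<s_0<\min\{s,d/2\}$.

By Sobolev embedding, $r_1>2$ and $\na\vf\in L^2\cap L^{r_1}$. Also $\vf\in L^{r-\ve}\cap L^{r+\ve}$ for some $\ve\in(0,r-2)$. Below, $\a$ and $\beta$ range over $2^{\mathbb Z}$. The sets $S_\a:=\{|\vf|>\a\}$ satisfy
\begin{equation}\label{level}
 |S_\a|\leq C\a^{-r}\omega_\a,\qquad \omega_\a:=\min\{\a,\a^{-1}\}^\ve .
\end{equation}

\medskip
\emph{Step 2: construction and proof of \eqref{reg1}.}
Write $|\vf|^\k=\sum_\a f_\a$, where
\[
 f_\a:=\min\{|\vf|,2\a\}^\k-\min\{|\vf|,\a\}^\k .
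\]
Then
\begin{equation}\label{fa}
 0\leq f_\a\leq C\a^\k\mathbf 1_{S_\a},\qquad |\na f_\a|\leq C\a^{p/2}|\na\vf|\mathbf 1_{S_\a}.
\end{equation}
Let $K(y)=c_de^{-\sqrt{1+|y|^2}}$ have integral one. Note that $|\na K|\leq K$. Set
\[
 \rho_\a:=\frac{\a^{p/2}}L,\qquad g_\a:=\rho_\a^{-d}K(\cdot/\rho_\a)*f_\a,\qquad U:=\sum_\a g_\a,\qquad a_L:=U^{1/\k}.
\]
We have
\begin{equation}\label{ga}
 0\leq g_\a\leq C\a^\k,\qquad |\na g_\a|\leq L\a^{-p/2}g_\a .
\end{equation}
The series for $U$ converges in $H^1$. Indeed, for $\a\leq1$, \eqref{fa} and $|S_\a|\leq C\a^{-2}$ give $\|g_\a\|_{H^1}\leq C\a^{p/2}$. For $\a\geq1$, \eqref{level} and \eqref{ga} give $\|g_\a\|_{H^1}\leq CL\a^{\k-r/2}$, and $r>2\k$.

By \eqref{ga},
\[
 |\na U|\leq CL\sum_\a\a^{-p/2}\min\{\a^\k,U\}\leq CL\,U^{1/\k}.
\]
Put $\nu:=p/(2\k)=1-1/\k$, so that $a_L^{p/2}=U^\nu$. For every $\eta>0$, the function $(U+\eta)^\nu$ is Lipschitz with constant $CL$. Letting $\eta\to0$ proves \eqref{reg1}. Since $U^\nu$ is Lipschitz and belongs to $L^{2/\nu}$, it is bounded.

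\medskip
\emph{Step 3: proof of \eqref{reg2}.}
Both $\|f_\a-g_\a\|_2$ and $\rho_\a\|\na g_\a\|_2$ are at most
\[
 C\min\{\|f_\a\|_2,\ \rho_\a\|\na f_\a\|_2\}.
\]
Taking a geometric mean, and using \eqref{fa}, \eqref{numer} and \eqref{level}, we obtain
\begin{equation}\label{gm}
\begin{split}
 \|f_\a-g_\a\|_2+\rho_\a\|\na g_\a\|_2
 &\leq C\big(\a^\k|S_\a|^{\frac12}\big)^{1-\theta}\big(L^{-1}\a^p|S_\a|^{\frac12-\frac1{r_1}}\big)^\theta\\
 &=CL^{-\theta}(\a^r|S_\a|)^\Gamma\leq CL^{-\theta}\omega_\a^\Gamma .
\end{split}
\end{equation}
Summing over $\a$ gives \eqref{reg2}.

\medskip
\emph{Step 4: proof of \eqref{reg3}.}
Since $a_L^\k|\na(a_L^{p/2})|\leq U^\nu|\na U|$, it suffices to estimate $\|U^\nu\na U\|_2$. Let $\widetilde S_\beta:=\{U>\beta^\k\}$. By \eqref{ga}, there is a small constant $c>0$ such that $\sum_{\a<c\beta}g_\a\leq\beta^\k/2$. Chebyshev's inequality, \eqref{level} and $\k<r-\ve$ then give
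\begin{equation}\label{level2}
 |\widetilde S_\beta|\leq2\beta^{-\k}\sum_{\a\geq c\beta}\|f_\a\|_1\leq C\beta^{-r}\omega_\beta .
\end{equation}
For each $\a$ we have $U^\nu\leq\a^{p/2}+C\sum_{\beta\geq\a}\beta^{p/2}\mathbf 1_{\widetilde S_\beta}$. Therefore
\begin{equation}\label{split}
 \|U^\nu\na U\|_2\leq\sum_\a\a^{p/2}\|\na g_\a\|_2+C\sum_\beta\beta^{p/2}\sum_{\a\leq\beta}\|\na g_\a\|_{L^2(\widetilde S_\beta)} .
\end{equation}
By \eqref{gm}, the first sum is at most $CL^{1-\theta}$. For the second, \eqref{ga} and \eqref{fa} give $\|\na g_\a\|_\infty\leq CL\a$ and $\|\na g_\a\|_{r_1}\leq C\a^{p/2}$. By H\"older's inequality and a geometric mean,
\[
 \|\na g_\a\|_{L^2(\widetilde S_\beta)}\leq CL^{1-\theta}\a^{1-\theta+p\theta/2}|\widetilde S_\beta|^\Gamma .
\]
Summing over $\a\leq\beta$ and using \eqref{numer} and \eqref{level2}, we bound the second sum in \eqref{split} by
\[
 CL^{1-\theta}\sum_\beta(\beta^r|\widetilde S_\beta|)^\Gamma\leq CL^{1-\theta}.\qedhere
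\]
\end{proof}

The next estimate compares an arbitrary solution with a rescaled profile. Only the profile needs to be bounded.

\begin{lemma}\label{Lem-comp}
Let $\Phi$ be regular and let $v$ be a solution of \eqref{eqv}. For $0\leq t\leq1$,
\[
 \|v(t)-V_\Phi(t)\|_2\leq e^{\Theta(t)\|\Phi\|_\infty^p}\Big(\|v(0)-\Phi\|_2+\int_0^t\|\Delta V_\Phi(\tau)\|_2\,d\tau\Big).
\]
\end{lemma}

\begin{proof}
Write $V=V_\Phi$ and $w=v-V$. Since $i\p_tV=t^{-\g}|V|^pV$, we have
\[
 i\p_tw+\Delta w=t^{-\g}(|v|^pv-|V|^pV)-\Delta V .
\]
For $p\leq1$ and $z\geq0$ we have $|z^p-1|\leq|z-1|$. Hence
\[
 \big|\Im\big((|v|^pv-|V|^pV)\overline w\big)\big|=\big||v|^p-|V|^p\big|\,|\Im(V\overline w)|\leq|V|^p|w|^2 .
\]
It follows that
\[
 \frac12\frac d{dt}\|w\|_2^2\leq t^{-\g}\|\Phi\|_\infty^p\|w\|_2^2+\|\Delta V\|_2\|w\|_2
\]
on $(0,1]$. As $w$ is continuous in $L^2$ up to $t=0$, Gronwall's inequality completes the proof.
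\end{proof}

Finally, we record the virial inequality used in Section \ref{Sec-non}.

\begin{lemma}\label{Lem-virial}
Let $b=b(t,y_j)\geq0$ be smooth and convex in $(t,y_j)$, and assume that the derivatives of $b^2$ of orders $2$ to $4$ are bounded. Let $v$ be a solution of \eqref{eqv} and put $Z=(\p_tb)v-2i(\p_jb)\p_jv$. Then $\|bv\|_2^2$ is $C^2$ on $(0,1]$, and
\begin{align*}
 \frac d{dt}\|bv\|_2^2&=2\Re\int b\overline v\,Z\,dy,\\
 \frac{d^2}{dt^2}\|bv\|_2^2&\geq2\|Z\|_2^2+\frac{4p}{p+2}t^{-\g}\int(\p_jb)^2|v|^{p+2}dy-\int\p_j^4(b^2)|v|^2dy .
\end{align*}
\end{lemma}

\begin{proof}
With $J=2\Im(\overline v\na v)$, the local conservation laws for \eqref{eqv} are $\p_t|v|^2=-\operatorname{div}J$ and
\[
 \p_tJ_j=-4\sum_l\p_l\Re(\p_j\overline v\,\p_lv)+\p_j\Delta|v|^2-\frac{2p}{p+2}t^{-\g}\p_j|v|^{p+2},
\]
in the sense of distributions. We test them with $A=b^2$ times a cutoff. The cutoff can be removed because $v\in C((0,1];\Sigma)$. This gives the first identity, and also
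\begin{align*}
 \frac{d^2}{dt^2}\int A|v|^2dy=\int\Big(&A_{tt}|v|^2+2A_{tj}J_j+4A_{jj}|\p_jv|^2\\
 &+\frac{2p}{p+2}t^{-\g}A_{jj}|v|^{p+2}-A_{jjjj}|v|^2\Big)dy,
\end{align*}
where subscripts on $A$ denote derivatives. The first three terms are the Hessian of $A$ in $(t,y_j)$, evaluated as a Hermitian form on the vector $(v,-2i\p_jv)$. Since $b$ is convex and nonnegative, this Hessian dominates $2Db\otimes Db$, where $Db=(\p_tb,\p_jb)$. So these terms add up to at least $2|Z|^2$, and $A_{jj}\geq2(\p_jb)^2$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{Lem-basic}}
Part $(i)$ is the mass conservation and the pseudo-conformal law of Theorem \ref{Thm-known}, written in the variables \eqref{pct}.

For $(ii)$ we follow \cite{TY84}. By \eqref{energy}, the quantity $t^\g\|\na v\|_2^2+P(v)$ is nondecreasing. Hence $\|\na v(t)\|_2\leq C_Nt^{-\g/2}$ and $\|v(t)\|_{p+2}\leq C_N$. For $f\in H^1$ and $0<t'<t$, the equation then gives
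\[
 |\langle v(t)-v(t'),f\rangle|\leq C_N\big(t^{1-\g/2}\|\na f\|_2+t^{1-\g}\|f\|_{p+2}\big).
\]
This proves the $H^{-1}$ bound and shows that $v(t)$ has a weak limit $v(0)$ in $L^2$. Letting $t'\to0$ and taking $f=v(t)$, we get
\[
 |\langle v(t)-v(0),v(t)\rangle|\leq C_Nt^{1-\g}.
\]
Since also $\langle v(t)-v(0),v(0)\rangle\to0$, the convergence is strong.

For bounded $\zeta$ and $t'>0$, part $(iii)$ follows from
\[
 \Big|\frac d{dt}\|\zeta v\|_2^2\Big|\leq4\|\zeta v\|_2\|\na\zeta\cdot\na v\|_2 .
\]
We let $t'\to0$ using $(ii)$. For general $\zeta$ we apply the result to $\min\{\zeta,R\}$ and let $R\to\infty$, using monotone convergence.

For $(iv)$, the embedding $\Sigma\subset L^2$ is compact. So a subsequence of $v_n(1)$ converges in $L^2$ to some $f$ with $\|f\|_\Sigma\leq N$. Let $v$ be the solution with $v(1)=f$. By Theorem \ref{Thm-known}, $v_n(t)\to v(t)$ in $L^2$ for each $t\in(0,1]$. The uniform $H^{-1}$ bound in $(ii)$ then gives $v_n(0)\to v(0)$ in $H^{-1}$. \hfill$\square$

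\subsection{Proof of Lemma \ref{Lem-dense}}
It suffices to approximate $f\in C_c^\infty$. Choose a nonnegative $\chi_0\in C_c^\infty$ with $\chi_0=1$ on $\operatorname{supp}f$ and $\chi_0^p\in C^2$. By Sard's theorem, the map $f:\R^d\to\mathbb C\simeq\R^2$ has arbitrarily small regular values $z\neq0$. Put $g=f-z$ and $\vf=\chi_0g$. Then $\vf\to f$ in $X^s$ as $z\to0$.

The zero set of $g$ is empty or a compact submanifold of codimension two, and $g$ is a submersion near it. Therefore $|g|^{p-1}\in L^2_{\rm loc}$. Off this set, the function
\[
 V_\vf(t)=\chi_0\,g\,\exp\big(-i\Theta(t)\chi_0^p|g|^p\big)
\]
is $C^2$. It satisfies $|\na V_\vf|\leq C$ and $|\na^2V_\vf|\leq C|g|^{p-1}$ on $\operatorname{supp}\chi_0$, uniformly for $0\leq t\leq1$. Almost every line parallel to a coordinate axis misses the zero set of $g$, so these pointwise derivatives are the weak derivatives. Hence $V_\vf(t)$ is bounded in $H^2$, and $\vf$ is regular. \hfill$\square$

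\end{document}
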